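\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title[Small gaps of GOE by integration by parts]{Small gaps of GOE by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Feng, Tian and Wei that the smallest eigenvalue gaps of the Gaussian orthogonal ensemble (GOE), multiplied by $n$, converge to a Poisson point process with intensity $u\,du/4$. An integration by parts in a single eigenvalue shows that the generating functional of the small gaps satisfies the differential equation of the Poisson process up to an error $O(1/n)$. No Pfaffians, Selberg integrals, kernel asymptotics or higher factorial moments are used.
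\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of a random matrix repel each other, and the smallest gaps in the spectrum record the rare places where this repulsion is overcome. Such gaps are expected to occur almost independently, and so to have Poisson statistics. We begin with what is known.

The first results concern determinantal point processes. Vinson \cite{V} found the law of the smallest gap of CUE and GUE, Soshnikov \cite{So} treated translation invariant kernels, and Ben Arous and Bourgade \cite{BB} obtained the joint law of the smallest gaps of CUE and GUE. Feng and Wei \cite{FW} proved the Poisson limit for C$\beta$E with integer $\beta$ by comparison with a log-gas of particles of charges $1$ and $2$. Xu \cite{X} has recently extended their result to all $\beta>0$.

The case of GOE was settled by Feng, Tian and Wei \cite{FTW}, and Bourgade \cite{B} proved universality for a class of Wigner matrices. The proof in \cite{FTW} computes all factorial moments of the number of small gaps. It requires the partition function of the log-gas with $k$ particles of charge $2$ for every $k$, which is evaluated by Pfaffians, separately for even and odd $n$. It also requires a combinatorial estimate for close pairs that share an eigenvalue. Feng, Li and Yao \cite{FLY} treated GSE and sketched a second proof for GOE, which is restricted to the bulk but also gives the locations of the gaps. They too compute all factorial moments, using Pfaffian correlation functions and Plancherel--Rotach asymptotics. Here we give a proof that works directly with the joint density.

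The eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)\in\R^n$ of GOE, listed in random order, have the density
\begin{equation}\label{density}
\rho(\lambda)=\frac1{G_n}\,e^{-\sum_{i}\lambda_i^2/2}\prod_{i<j}|\lambda_i-\lambda_j| ,
\end{equation}
where $G_n$ is the normalizing constant. Write $\lambda_{(1)}<\dots<\lambda_{(n)}$ for their order statistics, and define a point process on $\R_+=[0,\infty)$ by
\[
\chi^{(n)}=\sum_{i=1}^{n-1}\delta_{n(\lambda_{(i+1)}-\lambda_{(i)})}.
\]

\begin{thm}[Feng--Tian--Wei]\label{main}
As $n\to\infty$, the process $\chi^{(n)}$ converges in distribution to the Poisson point process $\chi$ on $\R_+$ with intensity measure
\[
\mu(A)=\frac14\int_A u\,du .
\]
The convergence holds in the vague topology, and also jointly for the numbers of points in any finite family of bounded Borel sets.
\end{thm}

\begin{cor}\label{kth}
Fix $k\geq1$, and let $t_k^n$ be the $k$-th smallest gap. Then $2^{-3/2}nt_k^n$ converges in distribution to the law on $\R_+$ with density $2x^{2k-1}e^{-x^2}/(k-1)!$.
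\end{cor}

The idea of the proof is to divide $\rho$ by $\lambda_1-\lambda_2$ and differentiate in $\lambda_1$. The division cancels the repulsion between these two eigenvalues and leaves a jump on $\{\lambda_1=\lambda_2\}$. The derivative of the Gaussian weight contributes $-\lambda_1/(\lambda_1-\lambda_2)$, which has mean $-1/2$. The contribution of the other eigenvalues has mean zero by symmetry. This gives the constant $1/4$ (Lemma \ref{quarter}). We then repeat the computation with the jump smoothed out on the scale $1/n$, and with a test function of the small gaps inserted. The result is the Poisson limit itself (Lemma \ref{pgf}). The error terms involve only three eigenvalues, and they are controlled by Lemma \ref{pairs}.

\subsection{Remarks}
Several ingredients come from earlier work. We take from \cite{FTW} the process of all pairwise distances, and the idea of bounding the probability of a close pair by an $L^2$ norm that can be studied with Hermite polynomials (see \cite[Lemma 9]{FTW}). Lemma \ref{quarter} is the case $k=1$ of \cite[Lemma 1]{FTW}, and an equivalent formula was obtained earlier by Breiding, Kozhasov and Lerario \cite{BKL}. Inequality \eqref{markov} is the classical Markov inequality for the Hermite weight \cite{Sch}. All of these are proved below.

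Integration by parts followed by symmetrization is the device of Aomoto's proof of Selberg's formula \cite{A} and of the loop equations \cite{J}. Recognizing a Poisson law from an approximate identity is in the spirit of the Chen--Stein method \cite{C}. What appears to be new is the use of these devices to derive the equation \eqref{ode} for small gaps, which replaces the method of moments. The cancellation is specific to $\beta=1$, and we make no claim about other values of $\beta$.

Section \ref{prelim} fixes the notation and contains two elementary lemmas. The constant $1/4$ is computed in Section \ref{partition}. Section \ref{isolation} shows that small gaps are isolated, and Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{kth}.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq3$. We write $\mu(f)=\int f\,d\mu$, and similarly for other measures, and we put
\[
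d_{ij}=\lambda_i-\lambda_j,\qquad u_{ij}=n|d_{ij}|,\qquad
\widetilde\chi^{(n)}=\sum_{i<j}\delta_{u_{ij}} .
\]
The functions $\rho\lambda_i/d_{ij}$ and $\rho/(d_{ij}d_{ik})$, for distinct $i,j,k$, are bounded by a polynomial times a Gaussian, because their denominators cancel factors of $\rho$. Hence all the expectations below converge absolutely and Fubini's theorem applies.

The first lemma uses only the invariance of $\rho$ under permutations.

\begin{lem}\label{sym}
Let $Y$ be a bounded Borel function of $\lambda$ that is unchanged when $\lambda_1$ and $\lambda_2$ are exchanged. Then
\begin{equation}\label{sym1}
\E\frac{Y\lambda_1}{d_{12}}=\frac12\,\E Y,\qquad
\E\frac{Y}{d_{12}d_{13}}=-\frac12\,\E\frac{Y}{d_{13}d_{23}} .
\end{equation}
If $Y$ is symmetric in all the variables, then
\begin{equation}\label{sym2}
\E\frac{Y}{d_{12}d_{13}}=0 .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{sym1}, average each integrand with its image under the exchange, using
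\[
\frac{\lambda_1}{d_{12}}+\frac{\lambda_2}{d_{21}}=1,\qquad
\frac1{d_{12}d_{13}}+\frac1{d_{21}d_{23}}=-\frac1{d_{13}d_{23}} .
\]
If $Y$ is symmetric, exchanging $\lambda_1$ and $\lambda_3$ shows that the two expectations in the second identity of \eqref{sym1} are equal. Hence both are zero.
\end{proof}

For a real polynomial $Q$, let $\|Q\|^2=\int_\R Q(x)^2e^{-x^2}dx$.

\begin{lem}\label{poly}
Let $P(x)=\prod_{k=1}^N(x-y_k)$ with $y_1,\dots,y_N\in\R$, and let $P_k(x)=P(x)/(x-y_k)$. Then
\[
\sum_{k=1}^N\|P_k\|^2\leq 4N\|P\|^2 .
\]
\end{lem}

\begin{proof}
The Hermite polynomials $H_j$ are orthogonal for this norm, with $\|H_j\|^2=2^jj!\sqrt\pi$ and $H_j'=2jH_{j-1}$. So the $H_j'$ are orthogonal too, and $\|H_j'\|^2=2j\|H_j\|^2$. Expanding in the $H_j$ gives
\begin{equation}\label{markov}
\|Q'\|^2\leq 2N\|Q\|^2\qquad\text{whenever }\deg Q\leq N .
\end{equation}
Differentiating $P'/P=\sum_k(x-y_k)^{-1}$ gives $\sum_kP_k^2=(P')^2-PP''$. By the Cauchy--Schwarz inequality and \eqref{markov},
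\[
\sum_k\|P_k\|^2\leq\|P'\|^2+\|P\|\,\|P''\|\leq 4N\|P\|^2 .\qedhere
\]
\end{proof}

\section{Partition function with one double charge}\label{partition}

We separate $\lambda_1,\lambda_2$ from the remaining variables $\lambda'=(\lambda_3,\dots,\lambda_n)$. Put
\[
P(x)=\prod_{k=3}^n(x-\lambda_k),\qquad F(x)=e^{-x^2/2}P(x).
\]
Then \eqref{density} factorizes as
\begin{equation}\label{factor}
\rho(\lambda)=W(\lambda')\,|d_{12}|\,|F(\lambda_1)F(\lambda_2)| ,
\end{equation}
where $W\geq0$ depends only on $\lambda'$. The integral in the next lemma is the partition function of the log-gas in which $\lambda_1$ and $\lambda_2$ have merged into one particle of charge $2$, divided by $G_n$.

\begin{lem}\label{quarter}
We have $\displaystyle\int_{\R^{n-2}}W(\lambda')\,\|P\|^2\,d\lambda'=\frac14$.
\end{lem}

\begin{proof}
Fix $\lambda_2,\dots,\lambda_n$ and regard
\[
\frac{\rho}{d_{12}}=\sgn(d_{12})\,W\,|F(\lambda_1)F(\lambda_2)|
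\]
as a function of $\lambda_1$. It is piecewise $C^1$ and tends to $0$ at $\pm\infty$. It is continuous except for a jump of $2WF(\lambda_2)^2$ at $\lambda_1=\lambda_2$. The integral of its pointwise derivative is therefore minus the jump:
\[
\int_\R\frac{\rho}{d_{12}}\Big(-\lambda_1+\sum_{k=3}^n\frac1{d_{1k}}\Big)d\lambda_1=-2WF(\lambda_2)^2 .
\]
Now integrate over $\lambda_2,\dots,\lambda_n$. By Lemma \ref{sym} with $Y=1$, the left side becomes $-1/2$. The right side becomes $-2\int W\|P\|^2d\lambda'$.
\end{proof}

\section{Isolation of small gaps}\label{isolation}

The following lemma contains all the probabilistic estimates that we need.

\begin{lem}\label{pairs}
For every Borel set $A\subset\R_+$ and every $L>0$,
\begin{gather}
\mathbb P(u_{12}\in A)\leq\frac{2\mu(A)}{n^2},\qquad\text{and hence}\qquad
\E\widetilde\chi^{(n)}(A)\leq\mu(A),\label{two}\\
\E\frac{\one_{\{u_{12}\leq L\}}}{|d_{13}d_{23}|}\leq\frac{L^2}{n^2},\label{three}\\
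\mathbb P\big(\chi^{(n)}\text{ and }\widetilde\chi^{(n)}\text{ differ on }[0,L]\big)\leq\frac{L^4}{2n}.\label{differ}
\end{gather}
\end{lem}

\begin{proof}
For real $f\in L^2(\R)$ and $t\in\R$, the Cauchy--Schwarz inequality gives $\int|f(x)f(x+t)|\,dx\leq\int f^2$. Multiplying by $|t|$ and integrating over $\{t:n|t|\in A\}$, we get
\begin{equation}\label{cs}
\iint_{u_{12}\in A}|d_{12}|\,|f(\lambda_1)f(\lambda_2)|\,d\lambda_1d\lambda_2
\leq\frac{8\mu(A)}{n^2}\int_\R f^2 .
\end{equation}
Take $f=F$, multiply by $W$ and integrate over $\lambda'$. By \eqref{factor} and Lemma \ref{quarter}, this gives the first bound in \eqref{two}. The second follows because there are $\binom n2$ pairs.

Next take $f(x)=F(x)/(x-\lambda_k)$ and $A=[0,L]$, so that $8\mu(A)=L^2$. Sum \eqref{cs} over $k=3,\dots,n$, apply Lemma \ref{poly} with $N=n-2$, and integrate against $W$ as before. This yields
\[
\sum_{k=3}^n\E\frac{\one_{\{u_{12}\leq L\}}}{|d_{1k}d_{2k}|}
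\leq\frac{L^2}{n^2}\cdot4(n-2)\cdot\frac14 .
\]
The $n-2$ terms on the left are equal, so \eqref{three} follows.

Finally, if the two processes differ on $[0,L]$, then some $\lambda_k$ lies strictly between two eigenvalues $\lambda_i,\lambda_j$ with $i<j$ and $u_{ij}\leq L$. In that case $|d_{ik}d_{jk}|\leq L^2/n^2$. By \eqref{three} and Markov's inequality, this has probability at most $L^4/n^4$ for each of the fewer than $n^3/2$ choices of $(i,j,k)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Theorem \ref{main} will follow by approximation from the next lemma.

\begin{lem}\label{pgf}
Let $a:\R_+\to[0,1)$ be a $C^1$ function whose support is a compact subset of $(0,\infty)$. Then
\[
\E\prod_{i<j}\big(1-a(u_{ij})\big)=e^{-\mu(a)}+O(1/n),
\]
where the implied constant depends only on $a$.
\end{lem}

\begin{proof}
For $s\in[0,1]$, put
\[
h=1-sa,\qquad Y=\prod_{i<j}h(u_{ij}),\qquad \Phi(s)=\E Y .
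\]
Then $Y$ is symmetric, $0\leq Y\leq1$, $\Phi(0)=1$, and
\begin{equation}\label{deriv}
\Phi'(s)=-\binom n2\,\E\Big[Y\,\frac{a(u_{12})}{h(u_{12})}\Big].
\end{equation}
We compute the last expectation by an integration by parts. Choose $L$ such that $a$ vanishes on $[L,\infty)$, and set
\[
c=4\mu(a),\qquad g(u)=\int_0^u v\,a(v)\,dv,\qquad
p(u)=\frac{g(u)}{h(u)}-c,\qquad q(u)=\frac{u\,h'(u)}{h(u)} .
\]
The functions $p$ and $q$ vanish on $[L,\infty)$. They are bounded uniformly in $s$, since $h\geq1-\max a>0$. All the $O(\cdot)$ terms below are uniform in $s\in[0,1]$.

Fix $\lambda_2,\dots,\lambda_n$ and consider, as a function of $\lambda_1$,
\[
\frac{g(u_{12})}{h(u_{12})}\cdot\frac{Y\rho}{d_{12}}
=K\,\sgn(d_{12})\,g(u_{12})\,e^{-\lambda_1^2/2}\prod_{k=3}^n|d_{1k}|\,h(u_{1k}),
\]
where $K$ does not depend on $\lambda_1$. This function is piecewise $C^1$ and tends to $0$ at $\pm\infty$. This time there is no jump, because $g$ vanishes near $0$. We have
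\[
\frac{\partial}{\partial\lambda_1}\big[\sgn(d_{12})\,g(u_{12})\big]=n^2|d_{12}|\,a(u_{12}),\qquad
\frac{\partial}{\partial\lambda_1}\log\big[|d_{1k}|\,h(u_{1k})\big]=\frac{1+q(u_{1k})}{d_{1k}} ,
\]
so its derivative equals
\[
Y\rho\,\bigg\{n^2\frac{a(u_{12})}{h(u_{12})}
+\frac{c+p(u_{12})}{d_{12}}\Big(-\lambda_1+\sum_{k=3}^n\frac{1+q(u_{1k})}{d_{1k}}\Big)\bigg\}.
\]
The integral of this expression over $\lambda_1$, and hence over $\R^n$, is zero. Applying the first identity of \eqref{sym1} to the term containing $-\lambda_1$, we obtain
\begin{equation}\label{ibp}
n^2\,\E\Big[Y\,\frac{a(u_{12})}{h(u_{12})}\Big]
=\frac c2\,\Phi(s)+\frac12\,\E\big[Yp(u_{12})\big]-(n-2)R,
\end{equation}
where
\[
R=\E\,\frac{Y\,\big(c+p(u_{12})\big)\big(1+q(u_{13})\big)}{d_{12}d_{13}} .
\]

By \eqref{two}, $\E[Yp(u_{12})]=O(n^{-2})$. We claim that $R=O(n^{-2})$ as well. Expand the numerator into four terms.
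\begin{itemize}
\item The term with $c$ alone is zero by \eqref{sym2}.
\item By \eqref{sym1}, the term with $p(u_{12})$ alone equals $-\frac12\E[Yp(u_{12})/(d_{13}d_{23})]$. This is $O(n^{-2})$ by \eqref{three}.
\item The term with $c\,q(u_{13})$ has the same form after the exchange of $\lambda_2$ and $\lambda_3$, with $cq$ in place of $p$. So it is also $O(n^{-2})$.
\item The product $p(u_{12})q(u_{13})$ vanishes unless $u_{23}\leq2L$. So the last term is bounded by a constant times $\E[\one_{\{u_{23}\leq2L\}}/|d_{21}d_{31}|]$, which is $O(n^{-2})$ by \eqref{three} after relabelling.
\end{itemize}

Thus the right side of \eqref{ibp} is $2\mu(a)\Phi(s)+O(1/n)$, and \eqref{deriv} becomes
\begin{equation}\label{ode}
\Phi'(s)=-\mu(a)\,\Phi(s)+O(1/n).
\end{equation}
The derivative of $e^{s\mu(a)}\Phi(s)$ is therefore $O(1/n)$, and integrating it over $[0,1]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
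Let $f:\R_+\to[0,\infty)$ be a Borel function that vanishes outside some interval $[0,L]$, and put $b=1-e^{-f}$. Given $\varepsilon>0$, choose $a$ as in Lemma \ref{pgf} with $\mu(|a-b|)\leq\varepsilon$. Since $a$ and $b$ take values in $[0,1]$, the bound \eqref{two} gives
\[
\E\Big|\prod_{i<j}\big(1-b(u_{ij})\big)-\prod_{i<j}\big(1-a(u_{ij})\big)\Big|
\leq\E\,\widetilde\chi^{(n)}(|a-b|)\leq\varepsilon .
\]
Also $|e^{-\mu(a)}-e^{-\mu(b)}|\leq\varepsilon$. The first product is $e^{-\widetilde\chi^{(n)}(f)}$, and by \eqref{differ} it equals $e^{-\chi^{(n)}(f)}$ with probability tending to $1$. Applying Lemma \ref{pgf} and letting $\varepsilon\to0$, we conclude that
\[
\lim_{n\to\infty}\E\,e^{-\chi^{(n)}(f)}=\exp\Big(-\int_{\R_+}(1-e^{-f})\,d\mu\Big)=\E\,e^{-\chi(f)} .
\]
Convergence of these Laplace functionals for all continuous $f\geq0$ with compact support is equivalent to convergence in distribution in the vague topology \cite[Theorem 16.16]{K}. Taking $f=\sum_r t_r\one_{A_r}$, with $t_r\geq0$ and finitely many bounded Borel sets $A_r$, gives the joint convergence of the counts $\chi^{(n)}(A_r)$.
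\end{proof}

\begin{proof}[Proof of Corollary \ref{kth}]
For $x\geq0$ we have $\mu([0,2^{3/2}x])=x^2$. By Theorem \ref{main},
\[
\mathbb P\big(2^{-3/2}nt_k^n>x\big)=\mathbb P\big(\chi^{(n)}([0,2^{3/2}x])<k\big)
\longrightarrow e^{-x^2}\sum_{j=0}^{k-1}\frac{x^{2j}}{j!},
\]
and the derivative of the limit is $-2x^{2k-1}e^{-x^2}/(k-1)!$.
\end{proof}

\end{document}
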